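\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\real}{\mathbb{R}}
\newcommand{\ov}{\overline}

\begin{document}

\title[Stability of 2D flows by averaging]
{Stability of two-dimensional viscous flows under three-dimensional perturbations: a short proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bardos, Lopes Filho, Niu, Nussenzveig Lopes and Titi proved that two-and-a-half-dimensional, helical and axi-symmetric viscous flows are stable in the energy norm, for all time, among three-dimensional Leray-Hopf solutions. We give a short, self-contained proof of their estimates. The average of a weak solution along the symmetry is driven by a square integrable stress, so it satisfies an energy equality. Pythagoras' theorem then gives the energy inequality for the perturbation. There is no mollification and no passage to the limit in a nonlinear term of the equations, and one argument serves for all three symmetries.
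\end{abstract}

\maketitle

\section{Introduction}

This article concerns the unforced Navier-Stokes system
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\partial_t v+(v\cdot\nabla)v=-\nabla p+\nu\Delta v,\\
\operatorname{div}v=0,
\end{array}\right.
\end{equation}
for a velocity $v$ and a pressure $p$, with viscosity $\nu>0$ and no-slip boundary condition.

Let $D\subset\real^2$ be bounded and smooth, and let $C=D\times(0,L)$ be periodic in the vertical direction. Let $u$ be a weak solution of \eqref{NS} which is independent of $x_3$, and let $v$ be any Leray-Hopf solution in $C$. The main theorem of Bardos, Lopes Filho, Niu, Nussenzveig Lopes and Titi \cite[Theorem 3.1]{BLNNT} states that, for all $t\ge0$,
\begin{equation}\label{original}
\|v(t)-u(t)\|_{L^2(C)}^2\le\|v_0-u_0\|_{L^2(C)}^2\exp\Big(\frac{27}{64\nu^4}\|u_0\|_{L^2(D)}^4\Big).
\end{equation}
Our purpose is to give a simpler proof of \eqref{original}, under the same hypotheses. Incidentally, the constant comes out as $1/8$.

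The stability of two-dimensional flows among strong three-dimensional solutions was studied by Ponce, Racke, Sideris and Titi \cite{PRST}, Iftimie \cite{Iftimie} and Mucha \cite{Mucha}. For periodic flows, Gallagher \cite{Gallagher} proved a stability theorem, and deduced uniqueness for two-dimensional data among solutions satisfying the energy estimate. That work and \cite{BLNNT} are the closest to ours.

The proof in \cite{BLNNT} follows the weak-strong uniqueness method of Prodi and Serrin \cite{Prodi,Serrin}. Both solutions are mollified in time, each is used as a test function in the three-dimensional equation of the other, and the mollification is removed. To justify this last step one needs anisotropic bounds on the cubic terms, because the energy estimate does not place $u$ in the Prodi-Serrin class. The resulting inequality for $w=v-u$ is then closed by the inequalities of H\"older and Ladyzhenskaya on horizontal slices, followed by those of Young and Gronwall.

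We keep the inequality for $w$ and the use of Gronwall's lemma, and replace the rest. Denote the vertical average by a bar. Since $v$ and $w$ have the same fluctuation about their averages, Pythagoras' theorem gives
\begin{equation}\label{pyth}
\|w\|^2-\|v\|^2=\|\ov w\|^2-\|\ov v\|^2
\end{equation}
for the $L^2$ norms. The right-hand side involves only two-dimensional fields. These solve linear Stokes problems with square integrable stresses, so they satisfy energy \emph{equalities}, whether or not $v$ does. Hence the energy inequality for $v$ passes to $w$ by subtraction. A single estimate, Lemma \ref{square}, controls both the stresses and the remaining cubic term. We never need to know that $u$ solves the three-dimensional problem, and its energy balance is derived along the way.

The tools are classical. Splitting a flow into its vertical average and a fluctuation is standard in the study of thin domains and almost two-dimensional data \cite{RS,Gallagher,Iftimie}. Lemma \ref{energy} is a case of the Lions-Magenes lemma \cite[Chapter III, Lemma 1.2]{Temam}, and its role is the one it has in the two-dimensional uniqueness theorem of Lions and Prodi \cite{LP}. Lemma \ref{square} is Ladyzhenskaya's argument \cite{Lady} applied to an averaged density. Both lemmas are proved below. Our contribution is to apply them to the average of the \emph{three-dimensional} solution and to combine them through \eqref{pyth}.

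We treat the three settings of \cite{BLNNT}, whose results we number as in its January 2012 version:
\begin{enumerate}
\item[(i)] $2\frac12$D flow, that is, flow with three components independent of $x_3$, in the periodic cylinder $C=D\times(0,L)$;
\item[(ii)] helical flow of step $1$ in the periodic cylinder $C=D\times(0,1)$, where $D$ is the unit disk;
\item[(iii)] axi-symmetric flow in the solid $C$ obtained by revolving about the vertical axis a bounded smooth domain $D\subset\{(r,x_3): r\ge a\}$, where $a>0$.
\end{enumerate}

Section 2 sets up the notation and proves the two lemmas. Section 3 proves the stability theorems, and Section 4 closes with some comments.

\section{Preliminaries}

A \emph{test field} is a smooth divergence-free vector field on $C$ which vanishes near the wall and, in settings (i) and (ii), is periodic in $x_3$. Let $H$ and $V$ be the closures of the test fields in $L^2$ and $H^1$, and let $H_w$ be $H$ with its weak topology. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(C,dx/\ell)$, where $\ell=L$, $1$, $2\pi a$ in settings (i), (ii), (iii) respectively. Thus, in setting (i), $\|f\|=\|f\|_{L^2(D)}$ if $f$ is independent of $x_3$. Matrices carry the Euclidean norm, and $(\nabla z)_{ij}=\partial_jz_i$.

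For $z,z',z''\in V$ put
\[
S(z)=z\otimes z-\nu\nabla z,\qquad b(z,z',z'')=((z\cdot\nabla)z',z'').
\]
Since $H^1\subset L^4$, the stress $S(z)$ is in $L^2$ and $b$ is continuous on $V^3$. Integration by parts shows that $b$ is antisymmetric in its last two arguments. Also,
\begin{equation}\label{Sb}
(S(z),\nabla\phi)=b(z,\phi,z)-\nu(\nabla z,\nabla\phi),\qquad \phi\in V.
\end{equation}

\begin{defn}\label{LH}
A \emph{Leray-Hopf solution} with initial velocity $v_0\in H$ is a field $v\in C^0([0,\infty);H_w)\cap L^2_{\rm loc}([0,\infty);V)$ such that, for all $t\ge0$,
\begin{gather}
(v(t),\phi)=(v_0,\phi)+\int_0^t(S(v),\nabla\phi)\,ds\quad\text{for all }\phi\in V,\label{weak}\\
\|v(t)\|^2+2\nu\int_0^t\|\nabla v\|^2\,ds\le\|v_0\|^2.\label{enineq}
\end{gather}
\end{defn}

Identity \eqref{weak} follows from the space-time formulation in \cite[Definition 2.1]{BLNNT} by testing with $\psi(s)\phi(x)$ and letting $\psi$ tend to the indicator function of $[0,t]$. Note that a weakly continuous field is bounded in $H$ on bounded time intervals.

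For the rest of this section we work in setting (i). A scalar, vector or matrix field is called \emph{symmetric} if it is independent of $x_3$, and the \emph{average} of $f$ is
\[
\ov f=\frac1L\int_0^Lf\,dx_3.
\]
Let $H_s$ and $V_s$ be the closures of the symmetric test fields in $H$ and $V$. These are the spaces $H(D)$ and $V(D)$ of \cite{BLNNT}. The following properties are immediate.
\begin{enumerate}
\item[(A)] Averaging is the $L^2$-orthogonal projection onto symmetric fields. It commutes with $\nabla$, and $|\ov f|\le\ov{|f|}$.
\item[(B)] The average of a test field is a test field. Hence averaging maps $H$ to $H_s$ and $V$ to $V_s$, continuously.
\item[(C)] If $z$ is symmetric, then so are $|z|^2$, $\nabla z$ and $S(z)$.
\end{enumerate}

\begin{defn}\label{symsol}
A \emph{symmetric weak solution} with initial velocity $u_0\in H_s$ is a weakly continuous map $u:[0,\infty)\to H_s$ which belongs to $L^2_{\rm loc}([0,\infty);V_s)$ and satisfies \eqref{weak}, with $u,u_0$ in place of $v,v_0$, for all $\phi\in V_s$.
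\end{defn}

This is the weak formulation of the $2\frac12$D Navier-Stokes equations. We now prove the two lemmas. The first is linear.

\begin{lemma}\label{energy}
Let $z:[0,T]\to H_s$ belong to $L^2((0,T);V_s)$, and let $F\in L^2((0,T)\times C)$ be a matrix field. Suppose that
\[
(z(t),\phi)=(z(0),\phi)+\int_0^t(F,\nabla\phi)\,ds\quad\text{for all }\phi\in V_s,\ t\in[0,T].
\]
Then $\|z(t)\|^2=\|z(0)\|^2+2\int_0^t(F,\nabla z)\,ds$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
The inclusion $V_s\subset H_s$ is dense and compact. By the spectral theorem, $H_s$ has an orthonormal basis $(e_k)$ which is also an orthogonal basis of $V_s$. So $z_n=\sum_{k\le n}(z,e_k)e_k$ tends to $z$ in $H_s$ at every time, and in $L^2((0,T);V_s)$ by dominated convergence. Each $(z,e_k)$ is absolutely continuous with derivative $(F,\nabla e_k)$, whence $\|z_n(t)\|^2=\|z_n(0)\|^2+2\int_0^t(F,\nabla z_n)\,ds$. Let $n\to\infty$.
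\end{proof}

\begin{lemma}\label{square}
Every $z\in V$, symmetric or not, satisfies $\big\|\ov{|z|^2}\big\|\le\|z\|\,\|\nabla z\|$.
\end{lemma}

\begin{proof}
By density we may take $z$ to be a test field. Put $\rho=\ov{|z|^2}$ and $g=\ov{|z|\,|\nabla z|}$, extended by zero outside $D$, so that $|\nabla\rho|\le2g$. Integrating from both ends of each coordinate line, we get
\begin{equation}\label{lines}
\rho(x_1,x_2)\le\int_\real g(y,x_2)\,dy,\qquad \rho(x_1,x_2)\le\int_\real g(x_1,y)\,dy.
\end{equation}
Multiply these and integrate. This gives $\|\rho\|\le\int_Dg=(|z|,|\nabla z|)\le\|z\|\,\|\nabla z\|$.
\end{proof}

\section{Viscous flow}

We take the $2\frac12$D case first. Since $1/8<27/64$, the following statement contains \eqref{original}.

\begin{theorem}\label{main}
In setting (i), let $u$ be a symmetric weak solution with initial velocity $u_0\in H_s$, and let $v$ be a Leray-Hopf solution with initial velocity $v_0\in H$. Then, for all $t\ge0$,
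\[
\|v(t)-u(t)\|_{L^2(C)}^2\le\|v_0-u_0\|_{L^2(C)}^2\exp\Big(\frac{1}{8\nu^4}\|u_0\|_{L^2(D)}^4\Big).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Put $w=v-u$ and $w_0=v_0-u_0$.

\smallskip
\emph{Step 1: energy equalities for the averages.} By (A) and Lemma \ref{square},
\[
\big\|\ov{S(z)}\big\|\le(\|z\|+\nu)\|\nabla z\|,\qquad z\in V.
\]
Hence $\ov{S(v)}$ and $S(u)=\ov{S(u)}$ lie in $L^2((0,T)\times C)$ for every $T$. When $\phi\in V_s$, we may replace $v$, $v_0$ and $S(v)$ in \eqref{weak} by their averages. So Lemma \ref{energy} applies to $u$, to $\ov v$ and to $\ov w=\ov v-u$. Since $b(u,u,u)=0$, it gives
\begin{align}
\big[\|u\|^2\big]_0^t&=-2\nu\int_0^t\|\nabla u\|^2\,ds,\label{eu}\\
\big[\|\ov v\|^2\big]_0^t&=2\int_0^t\big(\ov{S(v)},\nabla\ov v\big)\,ds,\label{ev}\\
\big[\|\ov w\|^2\big]_0^t&=2\int_0^t\big(\ov{S(v)}-S(u),\nabla\ov w\big)\,ds.\label{ew}
\end{align}

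\emph{Step 2: subtraction.} Since $w-\ov w=v-\ov v$, property (A) gives \eqref{pyth}. Subtracting \eqref{ev} from \eqref{ew}, we therefore find
\[
\big[\|w\|^2-\|v\|^2\big]_0^t=-2\int_0^t\Big\{\big(\ov{S(v)},\nabla u\big)+\big(S(u),\nabla\ov w\big)\Big\}\,ds.
\]
The bars can be dropped, because $\nabla u$ and $S(u)$ are symmetric. By \eqref{Sb}, the expression in braces is then
\[
b(v,u,v)+b(u,w,u)-\nu(\nabla v+\nabla w,\nabla u)
=-b(w,w,u)-\nu\|\nabla v\|^2+\nu\|\nabla w\|^2,
\]
where we used $u=v-w$ and $b(v,u,v)=-b(v,v,u)=-b(v,w,u)$. Adding \eqref{enineq}, we obtain
\begin{equation}\label{relative}
\|w(t)\|^2+2\nu\int_0^t\|\nabla w\|^2\,ds\le\|w_0\|^2+2\int_0^tb(w,w,u)\,ds.
\end{equation}

\emph{Step 3: conclusion.} Since $|u|^2$ is symmetric, Lemma \ref{square} gives
\[
\big\|\,|u|\,|w|\,\big\|^2=\big(\ov{|u|^2},\ov{|w|^2}\big)\le\|u\|\,\|\nabla u\|\,\|w\|\,\|\nabla w\|.
\]
Using $2\alpha\beta\le\alpha^2+\beta^2$ twice, we deduce
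\[
2b(w,w,u)\le\nu\|\nabla w\|^2+\frac1\nu\big\|\,|u|\,|w|\,\big\|^2
\le2\nu\|\nabla w\|^2+\frac{\|u\|^2\|\nabla u\|^2}{4\nu^3}\,\|w\|^2.
\]
By \eqref{eu}, $\int_0^t\|u\|^2\|\nabla u\|^2\,ds\le\|u_0\|^4/(2\nu)$. Thus \eqref{relative} and Gronwall's lemma yield
\begin{equation}\label{final}
\|w(t)\|^2\le\|w_0\|^2\exp\Big(\frac{\|u_0\|^4}{8\nu^4}\Big).
\end{equation}
Multiply by $L$ and recall that $\|u_0\|=\|u_0\|_{L^2(D)}$.
\end{proof}

\begin{rem}
If $v_0=u_0$, then $v=u$. So a Leray-Hopf solution with symmetric initial velocity is unique and remains symmetric.
\end{rem}

\begin{rem}\label{quadratic}
Lemma \ref{square} also gives
\[
2b(w,w,u)=-2\big(\ov{w\otimes w},\nabla u\big)\le2\|w\|\,\|\nabla w\|\,\|\nabla u\|
\le2\nu\|\nabla w\|^2+\frac{\|\nabla u\|^2}{2\nu}\|w\|^2.
\]
With this bound in Step 3, the exponent in \eqref{final} becomes $\|u_0\|^2/(4\nu^2)$. This is the familiar form of the two-dimensional stability estimate, and it is the better one when $\|u_0\|^2>2\nu^2$.
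\end{rem}

The proof of \eqref{final} used the symmetry only through (A), (B), (C) and Lemma \ref{square}. To treat settings (ii) and (iii), it suffices to verify these. Let $R_\theta$ be the rotation by $\theta$ about the vertical axis, and let
\[
\gamma_\theta x=R_\theta x+\Big(0,0,\frac{\sigma\theta}{2\pi}\Big),
\]
with $\sigma=1$ in setting (ii) and $\sigma=0$ in setting (iii). These rigid motions form a circle group which preserves $C$, with its top and bottom identified in setting (ii). The group acts on scalar, vector and matrix fields by
\[
f\mapsto f\circ\gamma_\theta,\qquad z\mapsto R_\theta^{-1}(z\circ\gamma_\theta),\qquad F\mapsto R_\theta^{-1}(F\circ\gamma_\theta)R_\theta.
\]
A field is now called \emph{symmetric} if it is fixed by the action, and its \emph{average} is its mean over $\theta\in[0,2\pi]$ under the action. For vector fields this is the usual helical or axial symmetry. (The factor $R_\theta^{-1}$ is absent from the displayed definition of a helical field in \cite{BLNNT}, but it is part of the notion in \cite{MTL}, from which the helical solutions there are taken.)

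The action is unitary in $L^2$, maps test fields to test fields, and commutes with $\nabla$, with $|\cdot|$ and with $z\mapsto z\otimes z$. Hence (A), (B) and (C) hold. We define $H_s$, $V_s$ and symmetric weak solutions as before, and Lemma \ref{energy} and its proof are unchanged.

\begin{theorem}\label{helical}
In setting (ii), let $u$ be a helical weak solution and $v$ a Leray-Hopf solution, with initial velocities $u_0\in H_s$ and $v_0\in H$. Then, for all $t\ge0$,
\[
\|v(t)-u(t)\|_{L^2(C)}^2\le\|v_0-u_0\|_{L^2(C)}^2\exp\Big(\frac{1}{8\nu^4}\|u_0\|_{L^2(C)}^4\Big).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{helical}]
A symmetric scalar has the same integral over every horizontal section, and $C$ has height $1$. So the proof of Lemma \ref{square} applies as written to the restrictions of $\rho$ and $g$ to $\{x_3=0\}$. Therefore \eqref{final} holds, with $\ell=1$.
\end{proof}

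\begin{theorem}\label{axi}
In setting (iii), let $u$ be an axi-symmetric weak solution and $v$ a Leray-Hopf solution, with initial velocities $u_0\in H_s$ and $v_0\in H$. Then, for all $t\ge0$,
\[
\|v(t)-u(t)\|_{L^2(C)}^2\le\|v_0-u_0\|_{L^2(C)}^2\exp\Big(\frac{1}{32\pi^2a^2\nu^4}\|u_0\|_{L^2(C)}^4\Big).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{axi}]
The inequalities \eqref{lines} hold in the variables $(r,x_3)$. Multiply their product by $r/a$ and integrate. Since $r/a\ge1$ on $D$,
\[
\|\rho\|^2=\int_D\rho^2\,\frac ra\,dr\,dx_3
\le\Big(\int_Dg\,dr\,dx_3\Big)\Big(\int_Dg\,\frac ra\,dr\,dx_3\Big)
\le(|z|,|\nabla z|)^2.
\]
This proves Lemma \ref{square} in setting (iii). Therefore \eqref{final} holds, with $\ell=2\pi a$.
\end{proof}

Theorems \ref{helical} and \ref{axi} contain Theorems 3.2 and 3.3 of \cite{BLNNT}.

\section{Comments and conclusions}

Until \eqref{enineq} is added, Step 2 is an identity. It shows that the gap between the two sides of \eqref{relative} equals the gap between the two sides of \eqref{enineq}. In view of \eqref{ev}, any failure of energy equality for $v$ is carried by the fluctuation $v-\ov v$, which $w$ shares.

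Remark \ref{quadratic} has a consequence for the inviscid limit in setting (i). Let $u^\nu$ be the $2\frac12$D solutions with a fixed initial velocity $u_0$, and let $v^\nu$ be Leray-Hopf solutions such that
\[
\|v_0^\nu-u_0\|=o\big(e^{-\|u_0\|^2/(8\nu^2)}\big)\quad\text{as }\nu\to0.
\]
Then $\sup_t\|v^\nu(t)-u^\nu(t)\|\to0$, so every weak limit of $v^\nu$ is independent of $x_3$. The corresponding condition in \cite[Theorem 4.4]{BLNNT}, stated there for the periodic box, has $\nu^{-4}$ in the exponent.

Like \cite{BLNNT}, we say nothing about axi-symmetric domains which meet the axis. There Lemma \ref{square} fails for every choice of the constant, as one sees by concentrating an axi-symmetric field at a point of the axis.

\end{document}
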